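\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Deterministic Avoidance Coupling on $K_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle a problem of Angel, Holroyd, Martin, Wilson and Winkler by proving that the existence of a minimum entropy avoidance coupling on the complete graph, with or without loops, is monotone in the number of vertices. More is true. If $k$ simple random walks taking turns on $K_{N-1}$ can be kept from colliding by any coupling at all, then on $K_N$ this can be done so that each trajectory determines all the others by a shift-equivariant rule. In particular, $\lceil N/4\rceil$ walks can be coupled with minimum entropy for every $N$, whereas the earlier constructions required $N$ of a special form. The proof uses Feldheim's random relabelling to turn the additional vertex into a supply of optional moves.
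\end{abstract}

\section{Introduction}

Write $K_N$ for the complete graph on $[N]=\{1,\dots,N\}$, and $K_N^*$ for the same graph with a loop at each vertex. Let $G$ be one of the two, and let $q$ be the number of neighbours of a vertex, so that $q=N-1$ or $q=N$. A \emph{simple avoidance coupling} (SAC) of $k$ walks on $G$ is a random sequence $W=(W_t)_{t\in\Z}$ of maps $[k]\to[N]$ such that
\begin{equation}\label{eq:walk}
W(j):=(W_t(j))_{t\in\Z}\text{ is a stationary simple random walk on $G$ for each }j\in[k],
\end{equation}
and, almost surely,
\begin{equation}\label{eq:avoid}
W_t(i)\ne W_t(j)\quad\text{and}\quad W_t(i)\neq W_{t-1}(j)\qquad\text{for all $t$ and all }i<j.
\end{equation}
Thus the walks move in the order $1,\dots,k$, and none steps onto a vertex occupied by another. The notion is due to Angel, Holroyd, Martin, Wilson and Winkler \cite{AHMWW}.

The entropy of a stationary SAC is $\lim_n \frac1n H(W_1,\dots,W_n)$. It is at least $\log q$, the entropy of one walk. When equality holds, the coupling is said in \cite{AHMWW} to have \emph{minimum entropy}. If the walks are transmitters hopping between frequencies, as in \cite{F}, this means that the whole network consumes randomness no faster than a single transmitter.

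We call a stationary SAC \emph{deterministic} if for every $i\in[k]$ there is a measurable map $\Phi_i$, commuting with the time shift, such that $W=\Phi_i(W(i))$ almost surely. Such maps do not increase entropy, so a deterministic SAC has minimum entropy.

By \cite[Theorem 6.1]{AHMWW}, there is a minimum entropy SAC of any $k\le 2^d$ walks on $K_N$ and on $K_N^*$ when $N=2^{d+1}+1$. The other minimum entropy couplings of that paper require $N$ to be composite. Its authors prove that the existence of a SAC of $k$ walks on $K_N^*$ is monotone in $N$. In \cite[Section 5]{AHMWW} they leave open whether this remains true without loops, for Markovian couplings, and for minimum entropy couplings. Feldheim \cite{F} resolved the first of these problems. Both known ways of adding a vertex inject extra entropy, so neither addresses the third. Our main result resolves it, with no assumption on the entropy of the given coupling.

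\begin{thm}\label{thm:main}
If $K_{N-1}$ carries a SAC of $k$ walks, then $K_N$ carries a deterministic SAC of $k$ walks. The same holds for $K_{N-1}^*$ and $K_N^*$. In particular, in both families the existence of a minimum entropy SAC of $k$ walks is monotone in $N$.
\end{thm}

If $2^{d+1}<N\le 2^{d+2}$ then $\lceil N/4\rceil\le 2^d$. Starting from \cite[Theorem 6.1]{AHMWW} and adding one vertex at a time therefore gives the following.

\begin{thm}\label{thm:quarter}
For every $N\ge3$, both $K_N$ and $K_N^*$ carry a minimum entropy SAC of $\lceil N/4\rceil$ walks.
\end{thm}

In the same way, every lower bound on the number of walks in an unrestricted SAC transfers to deterministic SACs at the price of one vertex.

\subsection{Couplings on the same graph}

One may also ask whether a complete graph which carries a SAC of $k$ walks must itself carry one of minimum entropy. For each $k$, Theorem~\ref{thm:main} gives a positive answer for every $N$ except possibly the smallest one admitting a SAC of $k$ walks. We do not decide that remaining case. We also make no claim about Markovian couplings: the maps $\Phi_i$ come from a category argument, and may look at the future as well as the past.

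\section{Background}

Most work on avoidance coupling concerns the number of walks or the choice of graph. Feldheim \cite{F} obtained $\lceil N/4\rceil$ walks on $K_N$, and Bates and Sauermann \cite{BS} proved the upper bound $\lceil N-\log N\rceil$. Two walks on non-complete graphs were studied by Bates and Podder \cite{BP} and by Infeld \cite{I}, who found minimum entropy couplings on several families of regular graphs.

The maps $\Phi_i$ make the $k$ walks isomorphic in the sense of ergodic theory, so Theorem~\ref{thm:main} can be read as a version of Ornstein's theorem \cite{O} under a hard constraint. The closest results of this kind that we know are those of Ball \cite{Ba}, Quas and Soo \cite{QS} and Soo \cite{So} on monotone factors and isomorphisms. There two i.i.d.\ sequences are compared coordinate by coordinate, and one starts from a coupling which is itself i.i.d.\ in time. A SAC may instead have arbitrarily long memory, and cutting it into independent blocks generally spoils \eqref{eq:walk}.

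We overcome this with the main idea of \cite{F}, which is to compose the given coupling with a random permutation evolving by transpositions with a spare vertex. In Section~\ref{sec:room} we show that the spare vertex can be lent to each walk, at times and places about which its own trajectory reveals nothing. In Sections~\ref{sec:tools} and~\ref{sec:construct} these optional moves are used to undo the damage caused by cutting, and to write messages into a trajectory.

Several other ideas are borrowed. The category argument is that of Burton and Rothstein (see \cite{BKS}), also used in \cite{QS,So}. Replacing a coupling of blocks by one of small support is in the spirit of the marriage lemma of Keane and Smorodinsky \cite{KS}. Writing a checksum at positions unknown to the reader comes from coding for defective memories \cite{KT}. Hall's theorem was used to couple non-intersecting walks by Benjamini and Kozma \cite{BK}. The way optional moves outweigh defects in Lemma~\ref{lem:repair} is reminiscent of the enhancements of Aizenman and Grimmett \cite{AG}.

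\section{Making room in an avoidance coupling}\label{sec:room}

Theorem~\ref{thm:main} is trivial for $k=1$, so assume $k\ge2$. A SAC on $N-1$ vertices must leave a vertex vacant, and hence $k\le N-2$ and $N\ge4$. We treat $K_N$ and $K_N^*$ together.

\subsection{Roomy couplings}

A \emph{$\rho$-marked walk} consists of three independent sequences: a simple random walk $(X_t)$ on $G$, i.i.d.\ \emph{marks} $(m_t)$ uniform on $\{0\}\cup[N]$, and i.i.d.\ Bernoulli$(\rho)$ \emph{flags} $(f_t)$. It has an \emph{offer} at time $t$ if
\[
f_t=1,\qquad m_{t-5}=\dots=m_{t-1}=0,\qquad m_t\text{ is a vertex adjacent to $X_{t-1}$ and to $X_{t+1}$}.
\]
To \emph{accept} the offer is to replace $X_t$ by $m_t$. Put $R_t=\{X_t,m_t\}$ if there is an offer at $t$, and $R_t=\{X_t\}$ otherwise.

A stationary SAC is \emph{roomy} if for some $\rho>0$ its walks can be given marks and flags, in a jointly stationary way, so that each is a $\rho$-marked walk and almost surely
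\begin{equation}\label{eq:roomy}
R_t(i)\cap R_t(j)=R_t(i)\cap R_{t-1}(j)=\emptyset\qquad\text{for all $t$ and all }i<j.
\end{equation}
The walks may then accept any of their offers without colliding. The marks and flags of a walk are independent of its own trajectory, but may depend on the other trajectories.

\begin{prop}\label{prop:room}
If $K_{N-1}$ (respectively $K^*_{N-1}$) carries a SAC of $k$ walks, then $K_N$ (respectively $K_N^*$) carries a roomy SAC of $k$ walks.
\end{prop}

The rest of this section proves the proposition.

\subsection{The relabelled coupling}Let $U$ be the given SAC. By passing to a weak limit of averages of its shifts we may take it stationary. Independently of $U$, let $(a_t)$ be i.i.d.\ uniform on $[q]$, let $P_0\in S_N$ be uniform and independent of $(a_t)$, and define
\[
P_t=P_{t-1}\circ(N\ a_t),\qquad W_t(j)=P_tU_t(j),\qquad h_t=P_t(N),
\]
where $(N\ N)$ is the identity. For $K_N$ this is the construction of \cite{F}. We call $h_t$ the \emph{hole}; no walk is there at time $t$. Since $(N\ a_t)$ sends $U_t(i)$ to itself or to $N$, the process $W$ inherits \eqref{eq:avoid} from $U$.

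Fix $j$ and write $X=W(j)$. In the looped case the pairs $(X_t,h_t)$ are i.i.d.\ uniform among pairs of distinct vertices. In the loopless case, condition on the past of $(P,U(j))$. Then $h_t$ is uniform on $[N]\setminus\{h_{t-1}\}$, and given $h_t$, the vertex $X_t$ is uniform on $[N]\setminus\{h_t,P_tU_{t-1}(j)\}$. Here $P_tU_{t-1}(j)$ equals $h_{t-1}$ if $h_t=X_{t-1}$, and equals $X_{t-1}$ otherwise. So $(X_t,h_t)$ is a Markov chain which chooses uniformly among the $(N-1)(N-2)$ pairs satisfying
\begin{equation}\label{eq:pair}
X_t\neq h_t,\qquad X_t\ne X_{t-1},\qquad h_t\ne h_{t-1},\qquad (X_t,h_t)\ne(h_{t-1},X_{t-1}).
\end{equation}
These conditions are symmetric in $X$ and $h$, so $X$, like $h$, is a simple random walk. In both cases $W$ is a stationary SAC.

\subsection{The relabelled coupling is roomy}

Let $(o_t)$ be an independent i.i.d.\ sequence, uniform on $[k]$. Say that the hole is \emph{lent to $j$ at time $t$} if
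\[
h_{t-1},h_{t+1}\in\{W_t(j),h_t\}\qquad\text{and}\qquad o_{t-1}=o_t=j.
\]
In this case
\begin{equation}\label{eq:lent}
h_t\ne W_{t-1}(i)\ \text{ for }i>j,\qquad h_t\neq W_{t+1}(i)\ \text{ for }i<j.
\end{equation}
The first claim is clear if $h_{t-1}=h_t$. Otherwise $P_tU_t(j)=h_{t-1}=P_t(a_t)$, so $a_t=U_t(j)$ and $h_t=P_{t-1}U_t(j)$, and the claim follows from \eqref{eq:avoid} for $U$. Likewise, either $h_{t+1}=h_t$, or $a_{t+1}=U_t(j)$ and $h_t=P_{t+1}U_t(j)$, which gives the second claim. The condition on $(o_t)$ prevents the hole from being lent to different walks at equal or consecutive times. Hence \eqref{eq:roomy} will hold provided that every offer with $m_t(j)\neq W_t(j)$ is an offer of the hole while it is lent to $j$.

Give each walk independent marks, and again fix $j$ and put $X=W(j)$. Call $t$ a \emph{candidate} if $m_t\ne X_t$ and the conditions for an offer at $t$ hold, apart from the one on the flag. Candidates are at least $6$ apart. Condition on $X$, on its marks, and on $h_s$ for all $s$ at distance more than $2$ from every candidate. The vectors $(h_{t-2},\dots,h_{t+2})$ at different candidates $t$ are then independent, and each is uniform on its admissible values.

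Some admissible value has $h_t=m_t$ and $h_{t\pm1}\in\{X_t,m_t\}$. In the looped case the only constraint is $h_s\ne X_s$, so this is clear. In the loopless case take $h_{t\pm1}=X_t$. This respects \eqref{eq:pair} because $m_t\notin\{X_{t-1},X_t,X_{t+1}\}$. It remains to choose $h_s$ for $s=t\pm2$. Besides $X_s$, each neighbouring time $s'=s\pm1$ forbids one value, namely $X_{s'}$ if $h_{s'}=X_s$, and $h_{s'}$ otherwise. As $N\geq4$, a value remains.

Thus the events ``$h_t=m_t$ and the hole is lent to $j$ at time $t$'' are conditionally independent over the candidates, and each has probability at least $\rho:=N^{-5}k^{-2}$. Thin them independently to probability exactly $\rho$, and let the flags at the candidates be their indicators. At all other times use fresh Bernoulli$(\rho)$ flags. The flags are then i.i.d.\ and independent of $X$ and its marks. Doing this for each $j$ proves Proposition~\ref{prop:room}. \qed

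\section{Using the room}\label{sec:tools}

We prepare four tools for the construction of Section~\ref{sec:construct}. A \emph{configuration} is an injective map $[k]\to[N]$.

\subsection{Joining two configurations}

\begin{lem}\label{lem:join}
There is an even $g\geq 2$ such that any two configurations are the ends of a sequence $W_0,\dots,W_g$ which obeys \eqref{eq:avoid} and in which every walk moves along edges of $K_N$.
\end{lem}

\begin{proof}
List the vertices, starting with the positions of the walks $k,\dots,1$ and continuing with the vacant ones. The last two entries are vacant. Moving either of them to the front describes a legal move of the walk whose turn it is, and leaves a list of the same kind for the next walk. The two operations are cycles of lengths $N$ and $N-1$ which differ by an adjacent transposition. They generate $S_N$ and have coprime orders. So for all large $g$, every permutation is a product of exactly $kg$ of them.
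\end{proof}

\subsection{Repairing a trajectory}

The next lemma says that rare optional moves can cancel rarer defects exactly, even if the defects are filled in by an adversary who sees everything.

\begin{lem}\label{lem:repair}
Let $S_1,\dots,S_n$ be finite connected graphs and let $0<\eta<1$. Suppose that, independently for each $a\in[n]$, either $a$ is \emph{broken}, which has probability $\eta$, or $a$ receives a random pair $(w_a,w'_a)\in S_a^2$. Given that $a$ is not broken, assume that $w_a$ is uniform and that $(w_a,w_a')$ equals each ordered pair of adjacent vertices with probability at least $\eta$. For broken $a$, let $e_a\in S_a$ be random, with arbitrary dependence on everything.

Then, on an extension of the probability space, there is a uniform element $(v_a)$ of $S=\prod_aS_a$ such that $v_a=e_a$ for broken $a$, and $v_a\in\{w_a,w'_a\}$ for all other $a$.
\end{lem}

\begin{proof}
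By the weighted form of Hall's theorem \cite{St}, it suffices to show for each $A\subseteq S$ that some permitted vector lies in $A$ with probability at least $|A|/|S|$. Let $E(A)$ be the event that for \emph{every} choice of values at the broken indices, some choice of $v_a\in\{w_a,w_a'\}$ at the others gives a vector in $A$. This event does not involve the $e_a$. We prove $\Prob(E(A))\ge|A|/|S|$ by induction on $n$, the case $n=0$ being trivial.

For $w\in S_n$ let $A_w$ be the section of $A$ at last coordinate $w$. Condition on the data of the first $n-1$ indices, and put
\[
B=\{w\in S_n: E(A_w)\text{ occurs}\},\qquad \beta=|B|/|S_n|.
\]
If $B=S_n$ then $E(A)$ occurs. If $\emptyset\ne B\ne S_n$, then some edge leads from the complement of $B$ into $B$. So, given that $n$ is not broken, $\{w_n,w_n'\}$ meets $B$ with probability at least $\beta+\eta$, and in particular $\beta+\eta\le1$. The conditional probability of $E(A)$ is therefore at least $(1-\eta)(\beta+\eta)\ge\beta$. Thus in all cases it is at least $\beta$. By induction, the expectation of $\beta$ is at least $|A|/|S|$.
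\end{proof}

We shall take $S_a$ to be the set of paths of length $g$ in $G$ with prescribed ends, two paths being adjacent if they differ at one time. This graph is connected. For $K_N^*$ this is obvious. For $K_N$, change one path into the other from left to right. If the vertex wanted at some time is currently used at the next time, first replace it there by a vertex different from it and from its two neighbours on the path. This is possible as $N\ge4$.

\subsection{Writing a digit}

For a path $X$ on $G$ define its steps $\xi_t\in[q]$ by $X_t-X_{t-1}\equiv\xi_t\pmod N$. The steps of a simple random walk are i.i.d.\ uniform. A \emph{stretch} of order $J$ is a time interval $\{s,\dots,s+6J+1\}$. Its \emph{checkpoints} are $s+6,s+12,\dots,s+6J$, and the \emph{checksum} of $X$ on it is the sum of $\xi_t$ over the checkpoints, modulo $q$.

\begin{lem}\label{lem:digit}
There is $c=c(N,\rho)>0$ with the following property. Given a $\rho$-marked walk on a stretch of order $J$ and an independent uniform digit $u\in\Z_q$, one can accept some of the offers at the checkpoints so that the new path is again a simple random walk, and its checksum equals $u$ with probability at least $1-qe^{-cJ}$.
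\end{lem}

\begin{proof}
Accept each offer at a checkpoint according to a fair coin. Exchanging $X_t$ with $m_t$ whenever there is an offer at $t$ preserves the law of the marked walk, and does not affect the other checkpoints. So the new path is a simple random walk.

Call a checkpoint $t$ useful if it has an offer with $\xi_t=1$, $\xi_{t+1}=N-1$ and $m_t\equiv X_{t-1}+2 \pmod N$. These events are independent and have a fixed positive probability. Accepting a useful offer adds $1$ to the checksum. Given the marked walk, if $n$ checkpoints are useful, then each nontrivial Fourier coefficient of the law of the checksum has modulus at most $\cos(\pi/q)^n$. The expected total variation distance of this law from uniform is thus at most $qe^{-cJ}$. Given the marked walk, couple the coins with $u$ so that the checksum and $u$ agree with maximal probability.
\end{proof}

\subsection{Coding one block}

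Fix a roomy SAC, let $Y$ denote it together with its marks and flags, and fix $i\in[k]$. Consider a time interval made of a \emph{code zone} of $L$ times and a \emph{margin} of $\ell$ times on each side. Let $\lambda$ be the law of $Y$ on this interval. For a possible value $\omega$, let $y_j(\omega)$ consist of the path of walk $j$ on the whole interval and its marks and flags on the margins. Let $x(\omega)$ be the path of walk $i$ on the code zone.

\begin{lem}\label{lem:code}
Given $\ell,r\ge1$ and $\eps>0$, there is an integer $b$ such that for infinitely many $L$ the following exist: a subinterval of the code zone of length at least $(1-\eps)L$, called the \emph{core}; a function $\Psi$; and a random pair $(\omega,\sigma)$, with $\omega$ in the support of $\lambda$, such that
\begin{enumerate}
\item[(a)] each $y_j(\omega)$ has the same law as under $\lambda$, and each word of $r$ configurations has the same expected number of occurrences in the code zone as under $\lambda$;
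\item[(b)] the \emph{seed} $\sigma$ is uniform on $\Z_q^b$ and independent of $y_i(\omega)$;
\item[(c)] with probability at least $1-\eps$, the sequence $z(\omega)$ of configurations on the core equals $\Psi(x(\omega),\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first choose the intervals so that the conditional mutual information $I(z;y_i\mid x)$ is small under $\lambda$. Take a core of length $n$ and put $p_0=\lfloor\eps n/(2\ell)\rfloor$. Let $x_p$ be the path of walk $i$ on the core enlarged by $p\ell$ times on each side. Let $B_p$ be its path, marks and flags on the next $\ell$ times on each side. The marks and flags in $B_0,\dots,B_{p-1}$ are independent of $(x_p,B_p)$, so
\[
I(z;B_p\mid x_p)\le I(z;B_p\mid x_0,B_0,\dots,B_{p-1}).
\]
Write $H_n$ for the entropy of $n$ consecutive terms of $Y$. Since $x_0$ is a function of $z$, the chain rule gives
\[
\sum_{p<p_0}I(z;B_p\mid x_p)\le I(z;B_0,\dots,B_{p_0-1})\le H_n+2H_{p_0\ell}-H_{n+2p_0\ell}.
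\]
The right side is $o(n)$, because $H_n/n$ converges. So for large $n$ some term on the left is at most $\eps^2/2$. For this $p$ take $L=n+2p\ell$, $x=x_p$ and $y_i=(x_p,B_p)$. Let $\delta(x,z)$ be the total variation distance between the conditional laws of $y_i$ under $\lambda$ given $(x,z)$ and given $x$. By Pinsker's inequality, $\delta$ has mean at most $\eps/2$ under $\lambda$.

Now consider kernels $\kappa(z\mid x,\sigma)$ supported on $\{z:\lambda(x,z)>0\}$. Each defines a random pair $(\omega,\sigma)$: choose $x$ and $\sigma$ independently and uniformly, choose $z$ from $\kappa$, and choose $\omega$ from $\lambda(\cdot\mid x,z)$. Condition (a) amounts to $D$ linear equations in $\kappa$. The variable $x$ takes $Nq^{L-1}$ values, and $D\le CNq^{L-1}$, where $C$ depends only on $N,k,\ell,r$. Choose $b$ so that $Cq^{-b}\le\eps/2$.

The kernels satisfying (a) form a polytope, which contains $\kappa(z\mid x,\sigma)=\lambda(z\mid x)$. The mean of $\delta(x,z)$ is linear in $\kappa$, so it is at most $\eps/2$ at some vertex of the polytope. Fix such a vertex. It has no more nonzero coordinates than there are equations, namely $D$ plus one for each pair $(x,\sigma)$. Hence $\kappa(\cdot\mid x,\sigma)$ is a point mass for all but at most $D$ pairs. This defines $\Psi$, with $z=\Psi(x,\sigma)$ except with probability $\eps/2$.

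Finally, the bound on the mean of $\delta$ shows that the law of $(\sigma,y_i)$ is within $\eps/2$ of the product of its marginals. Changing $\sigma$ on an event of probability at most $\eps/2$ therefore achieves (b), and (c) follows.
\end{proof}

\section{Making one walk determine the others}\label{sec:construct}

Theorem~\ref{thm:main} will follow from Proposition~\ref{prop:room} and the next statement. A function of a trajectory is \emph{local} if it depends on finitely many coordinates.

\begin{prop}\label{prop:step}
Let $W$ be a roomy SAC on $G$, let $i\in[k]$, $r\ge1$ and $\eps>0$. There are a roomy SAC $W'$ and a local function $F$ such that
\[
\Prob\big(W'_0\ne F(W'(i))\big)\le5\eps,
\]
and the laws of $(W_1,\dots,W_r)$ and $(W_1',\dots,W'_r)$ are within $3\eps$ in total variation.
\end{prop}

\subsection{The new coupling}

Let $Y$ be $W$ with its marks and flags, with parameter $\rho$, and take $g$ from Lemma~\ref{lem:join}. Let $Q$ be the transition matrix of the walk on $G$, and $\Pi$ the matrix with all entries $1/N$. As $g$ is even,
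\begin{equation}\label{eq:split}
Q^g=\theta\,\mathrm{Id}+(1-\theta)\Pi,
\end{equation}
where $\theta=(N-1)^{-g}$ for $K_N$ and $\theta=0$ for $K_N^*$. Put $\eta=\rho q^{-g}(N+1)^{-g-6}$, choose $M$ with $(1-\eta(1-\theta))^M\le\eps$, and put $\ell=M(g+6)$. Take $b$ and a large $L$ from Lemma~\ref{lem:code}, and set
\[
J=\lceil\sqrt L\,\rceil,\qquad T=12+2\ell+L+(b+1)(6J+2).
\]
Below, $o(1)$ refers to $L\to\infty$; note that $T/L\to1$. We work on the times $0,\dots,n-1$, and let $n\to\infty$ only at the end.

\medskip\noindent\textbf{Step 1: the schedule.}
Divide time into consecutive \emph{periods}, the $p$-th of length $T+u_p$, where the $u_p$ are i.i.d.\ uniform on $\{0,\dots,q-1\}$. Independently, each period is \emph{idle} with probability $T^{-8}$. Periods which begin after time $n-T-q$ are also declared idle. The remaining periods are \emph{working}, and are laid out as follows.
\[
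\begin{array}{|c|c|c|c|c|c|}\hline
\text{buffer}&\text{service zone}&\text{code zone}&\text{service zone}&\text{signal zone}&\text{buffer}\\
6&\ell&L&\ell&(b+1)(6J+2)&6+u_p\\ \hline
\end{array}
\]
The signal zone consists of $b+1$ stretches of order $J$. A service zone consists of $M$ \emph{slots} of $g+6$ times each. The last $g+1$ times of a slot form its \emph{window}.

\medskip\noindent\textbf{Step 2: cutting.}
Each window is independently \emph{broken} with probability $\eta$. A broken window is a \emph{pause} with probability $\theta$, and a \emph{restart} otherwise. Delete the interior times of all broken windows, and identify the two ends of every pause. The restarts now cut the time line into \emph{pieces}. If both service zones of a period contain a restart, then the piece containing its code zone is called \emph{coded}. It extends at most $\ell$ times beyond the code zone on either side.

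\medskip\noindent\textbf{Step 3: filling.}
Fill the pieces independently. For a coded piece, sample $(\omega,\sigma)$ from Lemma~\ref{lem:code}, align the code zones, and restrict $\omega$ to the piece. Call $\sigma$ the seed of that period. Fill every other piece with a copy of $Y$, and give every other period a fresh uniform seed. In each broken window, join the configurations at its ends by Lemma~\ref{lem:join}.

\medskip\noindent\textbf{Step 4: signalling.}
In each working period $p$, walk $i$ uses Lemma~\ref{lem:digit} to write the $b$ digits of the seed, followed by the digit $u_p$, into the stretches of the signal zone.

\medskip\noindent\textbf{Step 5: repair.}
Each walk may accept the first offer in the interior of each unbroken window. Its decisions are specified in the next subsection.

\medskip
Whatever these decisions are, the resulting paths $W'(j)$ obey \eqref{eq:avoid}. Indeed, every accepted offer is an offer in the sample that fills its piece, where \eqref{eq:roomy} holds, and the ends of broken windows are never changed.

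\subsection{Each walk is a simple random walk}

Fix $j$ and consider walk $j$ after Step 3. Replace its path in each broken window by an independent uniform path with the same ends. Give it fresh marks and flags in the code zones and in the slots of broken windows. Call the result its \emph{ideal} marked walk.

\emph{The ideal marked walk is a $\rho$-marked walk, independent of the schedule and of the set of broken windows. If $j=i$, the seeds are i.i.d.\ uniform and independent of all of these.}

To see this, first condition on the whole outcome of Steps 1 and 2. By Lemma~\ref{lem:code}(a), outside the interiors of broken windows the path is a Markov chain with uniform initial law. Its transition matrix is $Q$ at ordinary steps, $\mathrm{Id}$ across pauses and $\Pi$ across restarts. The marks and flags are independent of this chain, and have the right law whichever broken windows are pauses. If $j=i$, the same holds jointly with the seeds, by Lemma~\ref{lem:code}(b). Averaging over the choice between pause and restart, and using \eqref{eq:split}, proves the claim. In particular, the digits in Step 4 have the independence required by Lemma~\ref{lem:digit}.

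Let $\hat X(j)$ be the ideal path, with the changes of Step 4 included when $j=i$. It is a simple random walk. For $j\neq i$ we have just shown this. For $j=i$, generate it from left to right. When a signal zone begins, its position has been fixed by the earlier periods. Its own digits and the continuation of the marked walk are independent of the past, given the current vertex. By Lemma~\ref{lem:digit}, the modified path is therefore a simple random walk across the zone. Its last vertex there is unchanged, and the walk continues afresh from it.

Let $\mathcal C_j$ be the following data: the schedule, the path $\hat X(j)$ outside the interiors of all windows, and the marks and flags of walk $j$ in the buffers and idle periods. Given $\mathcal C_j$, the windows are independent and each is broken with probability $\eta$. In an unbroken window, the path $w$ is uniform among paths with the given ends. Let $w'$ be obtained from $w$ by accepting the first offer in the interior, with $w'=w$ if there is none.

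A prescribed pair of paths differing at a single time $t$ arises as $(w,w')$ with probability at least $\eta$. Indeed, it suffices that $w$ is the first path, that $f_t=1$, that $m_t$ is the vertex of the second path at time $t$, and that all other marks in the slot vanish.

We may thus apply Lemma~\ref{lem:repair} conditionally on $\mathcal C_j$, taking for $e_a$ the paths of walk $j$ supplied by Lemma~\ref{lem:join} in Step 3. This specifies its decisions in Step 5. The decisions of different walks are made conditionally independently, given Steps 1--4. Given $\mathcal C_j$, the path $W'(j)$ is now uniform on the product over all windows, as is $\hat X(j)$. Hence
\begin{equation}\label{eq:exact}
(\mathcal C_j,W'(j))\ \text{ has the same law as }\ (\mathcal C_j,\hat X(j)).
\end{equation}
In particular, $W'(j)$ is a simple random walk.

\subsection{The new coupling is roomy}

Fix $j$. Keep the marks of walk $j$ in the buffers and idle periods, and use fresh marks elsewhere. By \eqref{eq:exact}, the new marks are i.i.d.\ and independent of $W'(j)$ and the schedule. The old flags in the idle periods are i.i.d.\ and independent of all of these.

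Condition on $(u_p)$, on $W'(j)$ and on the new marks. We claim that the periods are then idle independently, each with probability at least $T^{-8}/q$. For $j\neq i$ the path is independent of the schedule, so this is clear. For $j=i$, the law of the path given the schedule has density $\prod_p\varphi_p$ with respect to simple random walk. Here the product is over the working periods, and $\varphi_p$ is a function of $u_p$ and of the path in the $p$-th signal zone. Its average over $u_p$ equals $1$, so $\varphi_p\le q$. The claim follows from Bayes' formula.

Consequently the events ``period $p$ is idle and all the old flags of walk $j$ in it equal $1$'' are conditionally independent, each with probability at least $\gamma:=T^{-8}\rho^{T+q}/q$. Put $\rho'=\gamma/(T+q)$. An i.i.d.\ Bernoulli$(\rho')$ sequence on a period is nonzero with probability at most $\gamma$. So we can choose new flags which are conditionally i.i.d.\ Bernoulli$(\rho')$, and which vanish on every period where this event fails.

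Each walk is now a $\rho'$-marked walk, and $\rho'$ does not depend on $n$. New offers occur only in idle periods. Nothing has been changed in those periods or in the adjacent buffers, apart from lowering flags. Thus every new offer is an old one, and \eqref{eq:roomy} holds.

\subsection{Walk $i$ nearly determines the configuration}

We first recover the periods from $W'(i)$. For a time $s$, let $c_s\in\{0,\dots,q-1\}$ be the checksum of $W'(i)$ on the last stretch of a hypothetical working period beginning at $s$. Each $c_s$ contains a step of the walk later than all the steps appearing in $c_{s'}$, $s'<s$. So the $c_s$ are i.i.d.\ uniform. Put
\[
\psi(s)=s+T+c_s .
\]

Until they first share a point, two orbits of $\psi$ consult different variables $c_s$, and so behave as independent renewal sequences. The difference of the $m$-th terms of two such independent sequences is a symmetric random walk whose steps are bounded by $q-1$ and may equal $0$ or $\pm1$. Started from $d$, such a walk avoids $0$ for $m$ steps with probability at most $C(q)(|d|+1)/\sqrt m$; see \cite{Sp}. Take $m=T^5$ and use a union bound. For any $t_0$, with probability $1-O(T^{-1/2})$ the orbits of all of $t_0,\dots,t_0+T+q-1$ merge before time $t_0+T^7$.

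Let $T^7\le t\le n-2T$ and $t_0=t-T^7$. One of the times $t_0,\dots,t_0+T+q-1$ begins a true period. The probability that some period $p$ beginning in $[t_0,t]$ is idle, or has a last checksum different from $u_p$, is at most
\[
(T^7+1)(T^{-8}+qe^{-cJ})=o(1).
\]
Therefore, with probability $1-o(1)$, the last point of the orbit of $t_0$ not exceeding $t$ is the beginning of the period containing $t$.

This suggests the following guess for $W'_t$. Locate the period containing $t$ as above. Read $x$ from its code zone, and read the seed from the first $b$ checksums of its signal zone. If $t$ lies in the core, output the corresponding entry of $\Psi(x,\sigma)$; otherwise output a fixed configuration. This is one local function $F$, applied to $W'(i)$ shifted by $t$, and $F$ does not depend on $n$.

Call a period \emph{good} if it has a coded piece, the event of Lemma~\ref{lem:code}(c) holds for it, and its seed is written correctly. Given that a period begins at a time not exceeding $n-T-q$, it has a coded piece with probability at least $1-2\eps-o(1)$, and it is good with probability at least $1-3\eps-o(1)$. Steps 4 and 5 change neither code zones nor, in the case of Step 5, signal zones. So the guess is correct whenever the period is correctly located and $t$ lies in the core of a good period.

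There are at most $n/T+1$ periods, each of length at most $T+q$, and a core has length at least $(1-\eps)L$. Hence, for large $L$ and then large $n$, the guess is wrong at an expected fraction at most $5\eps$ of the times. Similarly, the code zones of coded pieces cover an expected fraction at least $1-2\eps-o(1)$ of the times. By Lemma~\ref{lem:code}(a), the expected frequencies of words of length $r$ in $W'$ are then within $3\eps$, in total variation, of the law of $(W_1,\dots,W_r)$.

Fix such an $L$. Shift the marked process by a uniform time in $\{0,\dots,n-1\}$, and take a subsequential weak limit as $n\to\infty$. The limit is stationary, each of its walks is a $\rho'$-marked walk, and \eqref{eq:roomy} holds. The two estimates concern finitely many coordinates, so they pass to the limit. This proves Proposition~\ref{prop:step}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\mathcal M$ be the weak closure of the set of laws of roomy SACs of $k$ walks on $G$. It is a compact metric space, and it is nonempty by Proposition~\ref{prop:room}. Stationarity, \eqref{eq:walk} and \eqref{eq:avoid} are closed conditions, so every element of $\mathcal M$ is the law of a stationary SAC.

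For $i\in[k]$ and $m\ge1$, let $\mathcal O_{i,m}$ be the set of laws in $\mathcal M$ for which some local function $F$ satisfies
\[
\Prob\big(W_0\ne F(W(i))\big)<1/m .
\]
This set is open, and it is dense by Proposition~\ref{prop:step}. By Baire's theorem, some law belongs to all the sets $\mathcal O_{i,m}$. Under this law, for every $i$, the configuration $W_0$ is almost surely equal to a measurable function of $W(i)$. By stationarity, applying this function to the shifts of $W(i)$ recovers every $W_t$. This defines the maps $\Phi_i$, so the coupling is deterministic. \qed

\end{document}
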